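\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\DN}{\mathcal{DN}}
\newcommand{\wDM}{\widehat{\mathcal{DM}}}
\newcommand{\wGamma}{\widehat{\Gamma}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\Infl}{\operatorname{\mathsf{Infl}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\CMon}{\operatorname{CMon}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\colim}{\operatorname*{colim}}

\title{A short proof of the comparison theorem\\ for Mackey profunctors}
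\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

A Mackey functor for a finite group $G$ assigns a module to every
finite $G$-set, and a restriction and a transfer to every map. When
$G$ is infinite, D.~Kaledin \cite{K2} proposed to allow some infinite
$G$-sets as well, namely the almost finite sets of Dress and
Siebeneicher \cite{DS}, and to require that infinite disjoint unions
go to products. The resulting ``Mackey profunctors'' carry infinite
sums of transfers. This is the structure one meets on Witt vectors and
on the spectrum $TR$, see \cite{KMN}.

The central result of \cite{K2} is that in the derived setting, the
theory for $G$ is the completion of the theories for its finite
quotients. A derived Mackey profunctor $E$ has geometric fixed points
$\Phi^NE$ for every normal subgroup $N \subset G$ of finite index, and
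these form a compatible family called a normal system. The comparison
theorem \cite[Proposition 8.2]{K2} says that if $G$ is finitely
generated, then this gives an equivalence
$$
\wDM^{\leq i}(G,R) \cong \DN^{\leq i}(G,R)
$$
between profunctors and normal systems concentrated in cohomological
degrees $\leq i$, for any ring $R$ and any integer $i$. In this note
we give a short proof of the theorem. We also show that it holds for
every group.

\medskip

The difficulty is that $\Phi^N$ is defined as a Kan extension, and one
needs a formula for it. In \cite{K2} the formula is reached by way of
pointed $G$-sets. That route takes an explicit specialization functor
(Subsection 4.2 there), a base change theorem (4.3), a notion of
contractibility for multisimplicial sets that survives infinite
products (1.5), and a theory of adapted multisimplicial $G$-sets
(6.1). The underived theory of normal systems (3.2) is used as well.

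We replace all of this with one observation. Let $U$ be the union of
the orbits that have no $N$-fixed points. If the apex of a span has no
$N$-fixed points, then it maps to $U$, so the \v{C}ech nerve of $U$
resolves the groupoid of such spans. This computes $\Phi^N$ on free
Mackey functors, and therefore on all of them. The resolution takes
place before linearization, one span at a time, so it does not matter
that a span may have infinitely many orbits. The theorem then follows
by exchanging a limit with a geometric realization.

\medskip

Several ingredients are borrowed. The formula for $\Phi^N$ is a form of
the classical isotropy separation sequence \cite{LMS}. For profunctors
it is due to Kaledin \cite[Proposition 6.6]{K2}, who also uses the
\v{C}ech nerve of $U$ as an example of an adapted set \cite{K3}. For
spectral Mackey functors over a finite group, see \cite{Ba}, \cite{Gl}
and \cite[Appendix A]{CMNN}; the last of these also compares two
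descriptions of geometric fixed points by testing on generators. Our
passage to the limit for finitely generated groups follows Kaledin's.
The closest later work is that of Krause, McCandless and Nikolaus
\cite{KMN}, who treat spectral profunctors and prove an equivalence of
the same kind for $G=\mathbb{Z}$. For arbitrary groups we follow their
plan of deducing the equivalence from conservativity of fixed points,
and we use the Eilenberg swindle of \cite[Proposition 3.5]{K2}. The
limit theorem of Barnes and Taggart \cite{BT} is a different statement,
about finite $G$-sets and categorical fixed points. What we believe to
be new is the direct proof of Proposition~\ref{main.prop} for
profunctors, together with Lemma~\ref{conn.le} and the resulting
removal of finite generation. We use no result of \cite{K2} or
\cite{KMN}.

\medskip

Section~\ref{pre.sec} fixes definitions. Section~\ref{fp.sec} computes
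geometric fixed points, and Section~\ref{ns.sec} proves the comparison
theorem. Section~\ref{any.sec} extends it to arbitrary groups and is
not needed for the original statement. We work with functors on the
$2$-category of spans, whereas \cite{K2} models them by an auxiliary
ordinary category. In Section~\ref{S.sec} we check that the two sets of
definitions agree.

\section{Preliminaries.}\label{pre.sec}

\subsection{Homotopical algebra.}

We use the language of $\infty$-categories \cite{L1,L2}, so all limits
and colimits are homotopy ones. Fix a ring $R$, and let $\D$ be the
derived $\infty$-category of $R$-modules. An object $X \in \D$ is
\emph{$k$-connective} if $H_jX=0$ for $j<k$, and \emph{connective} if
this holds with $k=0$. A diagram in $\D$ is $k$-connective if all its
values are. A superscript $\leq i$ on a category of diagrams denotes
the full subcategory of $(-i)$-connective objects, and a superscript
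$-$ denotes the union of these subcategories. We need three standard
facts.

\begin{itemize}
\item[(a)] Connective objects are closed under colimits, extensions and
  products. By the Milnor exact sequence, the limit of a tower of
  connective objects is $(-1)$-connective, and it is connective if the
  transition maps have connective fibers.

\item[(b)] The realization $|X_\bullet|$ of a simplicial object in $\D$
  is the colimit of its skeleta $\sk_k$, the finite colimits of
  $X_0,\dots,X_k$ along the face maps \cite[Lemma 6.5.3.7]{L1}. We have
  $\sk_k/\sk_{k-1} \cong X_k[k]$. So if $X_\bullet$ is $m$-connective,
  then $|X_\bullet|/\sk_k$ is $(m+k+1)$-connective.

\item[(c)] Let $\CMon$ be the $\infty$-category of commutative monoids
  in spaces. Realizations in $\CMon$ are computed on underlying spaces
  \cite[Corollary 3.2.3.2]{L2}. Forgetting the monoid structure
  identifies finite-product-preserving functors from a semiadditive
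  $\infty$-category to $\CMon$ with those to spaces
  \cite[Corollary 2.5]{GGN}. The functor $\Omega^\infty:\D \to \CMon$
  has a left adjoint $\Lambda$, group completion followed by tensoring
  with $R$. Both functors preserve finite direct sums.
\end{itemize}

\subsection{Spans and profunctors.}

Fix a group $G$, and call a subgroup \emph{cofinite} if it has finite
index. A $G$-set $S$ is \emph{admissible} if its stabilizers are
cofinite and $S^H$ is finite for each cofinite $H \subset G$. Admissible
$G$-sets form an essentially small category $\wGamma_G$ closed under
subsets, finite products and finite disjoint unions. For a finite group
$W$, we write $\Gamma_W$ for the category of finite $W$-sets.

For a category $\C$ with fibered products, let $\Q\C$ be its
$(2,1)$-category of spans. It has the same objects as $\C$, the mapping
space $\Q\C(S,S')$ is the groupoid of diagrams $S \leftarrow T \to S'$,
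and composition is by fibered products. We call $T$ the \emph{apex} of
the span. For a functor $E$ on $\Q\C$, a map $f$ in $\C$ gives a
\emph{restriction} $f^*$ and a \emph{transfer} $f_*$. The categories
$\Q=\Q\wGamma_G$ and $\Q\Gamma_W$ are semiadditive, and both direct sums
of objects and sums of spans are disjoint unions
\cite[Section 4]{Ba}. The product of $G$-sets induces a functor
$\Q \times \Q \to \Q$.

\begin{defn}
A functor is \emph{additive} if it preserves finite direct sums. We
denote by $\A$ the category of additive functors $\Q \to \D$, and by
$\DM(W,R)$ the category of additive functors $\Q\Gamma_W \to \D$. A
\emph{derived Mackey profunctor} is a functor $E:\Q \to \D$ such that
for every $S$, restriction to the orbits $O \subset S$ gives an
isomorphism
$$
E(S) \cong \prod_{O \subset S}E(O).
$$
Profunctors form a full subcategory $\wDM(G,R) \subset \A$.
\end{defn}

The category $\A$ is stable and presentable, and its limits and colimits
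are computed pointwise. The subcategory $\wDM(G,R)$ is closed under
limits and cofibers.

\subsection{Inflation.}

Let $\Nn(G)$ be the set of cofinite normal subgroups of $G$, with an
arrow $N \to N'$ whenever $N \subset N'$. For $N \in \Nn(G)$, put
$\Q_N=\Q\Gamma_{G/N}$. Since $N$ is normal, every orbit either is fixed
by $N$ or has no $N$-fixed points. Sending $S$ to $S^N$ defines an
additive and essentially surjective functor $\phi:\Q \to \Q_N$.
Composition with $\phi$ is the \emph{inflation functor}
$$
\Infl^N:\DM(G/N,R) \to \A.
$$
It is conservative and preserves colimits. It takes values in
profunctors, because only finitely many orbits of an admissible set are
fixed by $N$. The \emph{geometric fixed points functor} $\Phi^N$ is the
left Kan extension along $\phi$.

\begin{lemma}\label{add.le}
The functor $\Phi^N$ preserves additivity, and is therefore left adjoint
to $\Infl^N$.
\end{lemma}

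\begin{proof}
The value $\Phi^NE(S)$ is the colimit of $E(T)$ over the comma category
$\phi/S$ of objects $T \in \Q$ with a morphism $T^N \to S$ in $\Q_N$.
This category is weakly contractible, since $T=\emptyset$ is initial.
For $S=\emptyset$ that object is also terminal, so
$\Phi^NE(\emptyset)=0$. The direct sum functor
$\phi/S \times \phi/S' \to \phi/(S \sqcup S')$ is right adjoint to the
pair of projections, hence cofinal. So for additive $E$,
$$
\Phi^NE(S \sqcup S') \cong
\colim_{\phi/S \times \phi/S'}\bigl(E(T) \oplus E(T')\bigr) \cong
\Phi^NE(S) \oplus \Phi^NE(S'),
$$
where the last step uses weak contractibility of the two factors.
\end{proof}

\section{Geometric fixed points.}\label{fp.sec}

For $N \in \Nn(G)$, put
$$
U_N=\coprod_{H \not\supset N}G/H,
$$
the union over all cofinite subgroups $H$ that do not contain $N$. This
set is admissible: if a cofinite subgroup $K$ fixes a point of $G/H$,
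then $H$ contains the normal core of $K$, which leaves finitely many
choices for $H$. The set $U_N$ has no $N$-fixed points, and every
admissible set without $N$-fixed points admits a map to $U_N$.

The powers $U_N^{k+1}$, $k \geq 0$, form a simplicial $G$-set augmented
to the point, the \v{C}ech nerve of $U_N$. Using transfers, define
$F_N:\A \to \A$ and an augmentation $F_NE \to E$ by
\begin{equation}\label{F.eq}
F_NE(S)=\bigl|E(S \times U_N^{\bullet+1})\bigr|.
\end{equation}
The functor $F_N$ preserves colimits and connective objects. Since
$S \times U_N^{k+1}$ has no $N$-fixed points, we have
$F_N \circ \Infl^N=0$.

\begin{prop}\label{main.prop}
For any $E \in \A$, the augmentation and the adjunction unit form a
functorial cofiber sequence
\begin{equation}\label{cof.eq}
F_NE \longrightarrow E \longrightarrow \Infl^N\Phi^NE.
\end{equation}
The functor $\Infl^N$ is fully faithful.
\end{prop}

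\begin{proof}
Let $K(E)$ be the fiber of the unit. Since $F_N \circ \Infl^N=0$, the
map $F_NK(E) \to F_NE$ is an isomorphism. So to obtain \eqref{cof.eq},
it is enough to show that the augmentation $F_NK(E) \to K(E)$ is an
isomorphism. Both sides preserve colimits, so we may check this on
generators of $\A$.

For $S \in \Q$, put $P_S=\Lambda\Q(S,-) \in \A$. By (c) and the Yoneda
lemma, $\Map(P_S,E) \cong \Omega^\infty E(S)$ for all $E \in \A$. Hence
the objects $P_S$ generate $\A$ under colimits and shifts. By
adjunction, $\Phi^NP_S \cong \Lambda\Q_N(S^N,-)$, and the unit is
induced by $\phi$.

Let $\Q^\circ(S,S') \subset \Q(S,S')$ consist of the spans whose apex
has no $N$-fixed points; this is the fiber of $\phi$ over the empty
span. Splitting an apex $T$ into $T \setminus T^N$ and $T^N$ gives an
isomorphism of commutative monoids
$$
\Q(S,S') \cong \Q^\circ(S,S') \times \Q_N(S^N,S'^N),
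$$
with $\phi$ as the second projection. Since $\Lambda$ is additive,
$K(P_S) \cong \Lambda\Q^\circ(S,-)$. Since $\Lambda$ preserves colimits,
by (c) it remains to show that
$$
\bigl|\Q^\circ(S,S' \times U_N^{\bullet+1})\bigr| \longrightarrow
\Q^\circ(S,S')
$$
is an equivalence of spaces. Colimits of spaces commute with base
change, so the fiber over a span with apex $T$ is the realization of the
simplicial set $\Hom_G(T,U_N)^{\bullet+1}$. This is the \v{C}ech nerve
of a non-empty set, and it is contractible. This proves \eqref{cof.eq}.

If $E=\Infl^NE'$, then $F_NE=0$, so the unit of $E$ is an isomorphism.
By the triangle identity, $\Infl^N$ inverts the counit of $E'$. As
$\Infl^N$ is conservative, the counit is an isomorphism.
\end{proof}

From now on we identify $\DM(G/N,R)$ with its essential image
$\A_N \subset \A$. Then $\Phi^N$ becomes the reflection
$L_N=\Infl^N\Phi^N$ onto $\A_N$. By \eqref{cof.eq}, $L_N$ preserves
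connective objects. For $N \subset N'$ we have $\A_{N'} \subset \A_N$
and $U_N \subset U_{N'}$, and the latter inclusions make \eqref{cof.eq}
functorial in $N \in \Nn(G)$.

\section{Normal systems.}\label{ns.sec}

\subsection{Definitions.}

\begin{defn}\label{ns.def}
A \emph{derived normal system} is a functor $E_\bullet:\Nn(G) \to \A$
such that $E_N \in \A_N$ for all $N$, and the induced map
$L_{N'}E_N \to E_{N'}$ is an isomorphism whenever $N \subset N'$. Normal
systems form a full subcategory $\DN(G,R) \subset \Fun(\Nn(G),\A)$.
\end{defn}

Define functors $\Phi:\wDM(G,R) \to \DN(G,R)$ and
$\Infl:\DN(G,R) \to \wDM(G,R)$ by
$$
\Phi(E)_N=L_NE, \qquad \Infl(E_\bullet)=\lim_{N \in \Nn(G)}E_N.
$$
For a normal system $E_\bullet$, we have $E_{N'} \in \A_N$ whenever
$N \subset N'$. So maps $\Phi(E) \to E_\bullet$ are the same as maps to
$E_\bullet$ from the constant diagram $E$. Thus $\Phi$ is left adjoint
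to $\Infl$.

\subsection{The comparison theorem.}

\begin{lemma}\label{exch.le}
For any tower $X^j_\bullet$, $j \geq 1$, of connective simplicial
objects in $\D$, the natural map
$|\lim_jX^j_\bullet| \to \lim_j|X^j_\bullet|$ is an isomorphism.
\end{lemma}

\begin{proof}
Limits in $\D$ commute with finite colimits, hence with $\sk_k$. So the
map has the same cofiber as the map
$$
\bigl|\lim\nolimits_jX^j_\bullet\bigr|/\sk_k \longrightarrow
\lim\nolimits_j\bigl(|X^j_\bullet|/\sk_k\bigr).
$$
By (a) and (b), both sides are $k$-connective. As $k$ is arbitrary, the
cofiber vanishes.
\end{proof}

\begin{theorem}[Kaledin]\label{main.thm}
Let $G$ be a finitely generated group. For every integer $i$, the
functors $\Phi$ and $\Infl$ are mutually inverse equivalences between
$\wDM^{\leq i}(G,R)$ and $\DN^{\leq i}(G,R)$. They are also mutually
inverse equivalences between $\wDM^-(G,R)$ and $\DN^-(G,R)$.
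\end{theorem}

\begin{proof}
The second claim follows from the first, and by shifting we may take
$i=0$. There are finitely many homomorphisms from $G$ to any finite
group, so $\Nn(G)$ is countable. Taking finite intersections, we find a
chain $N_1 \supset N_2 \supset \cdots$ in $\Nn(G)$ such that every
cofinite subgroup contains some $N_j$. Limits over $\Nn(G)$ can be
computed over this tower.

We have seen that $\Phi$ preserves connective objects. Let $E_\bullet$
be a connective normal system. By \eqref{cof.eq}, the fiber of
$E_{N_{j+1}} \to E_{N_j}$ is the connective object
$F_{N_j}E_{N_{j+1}}$. So $\Infl(E_\bullet)$ is connective by (a).

Consider the counit. By \eqref{F.eq} and Lemma~\ref{exch.le}, $F_N$
commutes with limits of towers of connective objects. By
\eqref{cof.eq}, so does $L_N$. Since $L_NE_{N_j} \cong E_N$ for large
$j$, we get
$$
L_N\lim\nolimits_jE_{N_j} \cong \lim\nolimits_jL_NE_{N_j} \cong E_N,
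$$
so the counit is an isomorphism.

Finally, let $E$ be a connective profunctor. By \eqref{cof.eq} and
Lemma~\ref{exch.le}, the fiber of the unit $E \to \lim_jL_{N_j}E$ takes
at $S$ the value
$$
\lim\nolimits_jF_{N_j}E(S) \cong
\bigl|\lim\nolimits_jE(S \times U_{N_j}^{\bullet+1})\bigr|.
$$
For fixed $k$, the sets $T_j=S \times U_{N_j}^{k+1}$ decrease and have
empty intersection. We have $H_nE(T_j)=\prod_{O \subset T_j}H_nE(O)$,
and the transfer along $T_{j+1} \subset T_j$ is extension by zero. So
the tower $H_nE(T_j)$ is a product, over the orbits of $T_1$, of towers
that are eventually zero. Its $\lim$ and $\lim^1$ vanish, hence
$\lim_jE(T_j)=0$, and the unit is an isomorphism.
\end{proof}

\section{Arbitrary groups.}\label{any.sec}

Let now $G$ be any group. The set $\Nn(G)$ need not have a cofinal
chain, and two lemmas take its place.

\subsection{Limits of normal systems.}

We begin with two remarks. First, $\A_N$ consists of those $E \in \A$
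that vanish on all sets without $N$-fixed points, because any such $E$
has $F_NE=0$. It follows that
\begin{equation}\label{cap.eq}
\A_N \cap \A_{N'}=\A_{NN'}.
\end{equation}
Indeed, if $S^{NN'}=\emptyset$, then $S^N$ has no $N'$-fixed points and
$S \setminus S^N$ has no $N$-fixed points.

Second, colimits, shifts and the operations $E \mapsto E(- \times V)$,
$V \in \wGamma_G$, commute with each $F_N$ and its augmentation, hence
with each $L_N$ and its unit. Applied termwise, they therefore preserve
normal systems. In particular, $F_N$ and $L_N$ act termwise on normal
systems, and the functors $F_N$ commute with one another.

\begin{lemma}\label{conn.le}
The limit of a connective normal system is connective.
\end{lemma}

\begin{proof}
For $N \in \Nn(G)$ and a normal system $E_\bullet$, let
$\partial_NE_\bullet$ be the fiber of
$E_N \to \lim_{M \supsetneq N}E_M$. This is exact in $E_\bullet$. Let
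$M_1,\dots,M_r$ be all the normal subgroups that strictly contain $N$.

Suppose that for some $j$, all terms of $E_\bullet$ lie in $\A_{M_j}$.
By \eqref{cap.eq}, every map $E_M \to E_{MM_j}$ is then an isomorphism.
So the diagram $E_\bullet$ on $\{M \supsetneq N\}$ is the right Kan
extension of its restriction to $\{M \supset M_j\}$, and its limit is
$E_{M_j} \cong E_N$. Thus $\partial_NE_\bullet=0$ in this case.

For any $E_\bullet$, this applies to $L_{M_j}E_\bullet$ and gives
$\partial_NF_{M_j}E_\bullet \cong \partial_NE_\bullet$. We may therefore
compute $\partial_NE_\bullet$ from the system
$F_{M_1}\cdots F_{M_r}E_\bullet$. This system vanishes at each $M_j$, so
$$
\partial_NE_\bullet \cong F_{M_1}\cdots F_{M_r}E_N.
$$
If $E_\bullet$ is connective, so is this object.

Now let $X_n$ be the limit of $E_\bullet$ over the subgroups of index at
most $n$, so that $X_0=0$ and $\lim E_\bullet=\lim_nX_n$. A chain in
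this partially ordered set contains at most one subgroup of index $n$,
and only as its first term. Hence $X_n \to X_{n-1}$ is a base change of
the product of the maps $E_N \to \lim_{M \supsetneq N}E_M$ over all $N$
of index $n$. Its fiber is $\prod_N\partial_NE_\bullet$, and (a)
finishes the proof.
\end{proof}

\subsection{Conservativity.}

\begin{lemma}\label{cons.le}
A connective profunctor $E$ with $L_NE=0$ for all $N \in \Nn(G)$ is
zero.
\end{lemma}

\begin{proof}
It is enough to show that $B=H_0E$ vanishes, since we can then repeat
the argument for $E[-1]$. The functor $B$ sends disjoint unions to
products. Since $F_NE \cong E$, (b) shows that the transfer
$B(S \times U_N) \to B(S)$ is surjective for all $S$ and $N$.

For an orbit $O$, let $N(O)$ be the kernel of the action on $O$. For an
admissible set $S$, put
$$
S'=\coprod_{O \subset S}O \times U_{N(O)}.
$$
This is a subset of $S \times U_G$, so it is admissible. The transfer
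$B(S') \to B(S)$ is a product of surjections, so it is surjective. Every
orbit of $S'$ is strictly larger than its image $O \subset S$, because
its stabilizers do not contain $N(O)$.

Take an admissible $S_0$ and $b_0 \in B(S_0)$. Put $S_{j+1}=S_j'$, and
choose $b_{j+1} \in B(S_{j+1})$ with transfer $b_j$. Each orbit of $S_j$
has more than $j$ elements, while an orbit with an $H$-fixed point has
at most $[G:H]$. So $T=\coprod_{j \geq 1}S_j$ is admissible, and we have
the element $x=(b_j)_{j \geq 1} \in B(T)$. Let $p:T \to S_0$ be the
projection, and let $f:T \to S_0 \sqcup T$ be the union of the maps
$S_j \to S_{j-1}$. Then $f_*x=(b_0,x)$ and $p=(\id,p) \circ f$.
Therefore $p_*x=b_0+p_*x$, and $b_0=0$.
\end{proof}

\begin{theorem}
Theorem~\ref{main.thm} holds for every group $G$.
\end{theorem}

\begin{proof}
Again take $i=0$. The functor $\Phi$ preserves connective objects, and
so does $\Infl$ by Lemma~\ref{conn.le}. The proof of Lemma~\ref{exch.le}
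shows that $\Infl$ commutes with realizations of simplicial objects in
connective normal systems: the skeleta and the quotients by them are
normal systems, and Lemma~\ref{conn.le} replaces (a).

Let $E_\bullet$ be a connective normal system. Applying this to the
systems $M \mapsto E_M(- \times U_N^{k+1})$, $k \geq 0$, we see that
$F_N$, and hence $L_N$, commutes with the limit of $E_\bullet$. Thus
$L_N\lim_ME_M \cong \lim_ML_NE_M$. The last limit can be taken over
$M \subset N$, where the diagram is constant with value $E_N$. So the
counit is an isomorphism.

For a connective profunctor $E$, the triangle identity now shows that
$\Phi$ inverts the unit $E \to \Infl\Phi(E)$. The cofiber of the unit is
a connective profunctor killed by every $L_N$, so it vanishes by
Lemma~\ref{cons.le}.
\end{proof}

\section{Comparison with the $S$-construction.}\label{S.sec}

It remains to match our definitions with those of \cite{K2}. For a small
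category $I$, the derived category of functors from $I$ to $R$-modules
is the homotopy category of $\Fun(I,\D)$
\cite[Proposition 1.3.4.25]{L2}, compatibly with pullbacks and therefore
with their adjoints.

\subsection{Special functors.}

Let $\C$ be a small category with fibered products. The objects of the
category $S\C$ of \cite[Definition 4.6]{K2} are chains
$c=(c_1 \to \dots \to c_n)$ in $\C$, $n \geq 1$. A morphism $c \to c'$
is an order-preserving map $g:\{1,\dots,n\} \to \{1,\dots,n'\}$ together
with a natural transformation $\alpha_j:c'_{g(j)} \to c_j$ whose
naturality squares are cartesian. It is \emph{special} if $g(n)=n'$ and
$\alpha_n$ is invertible. A functor $S\C \to \D$ is \emph{special} if it
inverts special morphisms.

Define $q:S\C \to \Q\C$ by sending $c$ to $c_n$, and $(g,\alpha)$ to the
span $c_n \leftarrow c'_{g(n)} \to c'_{n'}$. The cartesian squares give
the compatibility with composition. The functor $q$ inverts special
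morphisms, and it is natural for functors that preserve fibered
products.

The following lemma is expected; compare \cite[Section 4]{K1} and the
introduction to \cite{Ba}. We prove it by the usual cone argument for
the last vertex map.

\begin{lemma}\label{S.le}
The pullback $q^*$ identifies $\Fun(\Q\C,\D)$ with the category of
special functors $S\C \to \D$.
\end{lemma}

\begin{proof}
Since $q$ is essentially surjective, $q^*$ is conservative. So it is
enough to show that the unit $E \to q^*q_!E$ is invertible for special
$E$. Every chain receives a special morphism from its last term, so we
only have to check this on one-term chains $x$.

We have $q_!E(x)=\colim_IE$, where $I=q/x$ is the ordinary category of
chains $c$ equipped with a span $c_n \leftarrow z \to x$. The unit $u$
is the structure map of the colimit at the object $o \in I$ given by $x$
and its identity span. Define $J:I \to I$ by sending $(c,z)$ to the
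chain
$$
c_1 \times_{c_n}z \to \dots \to c_{n-1} \times_{c_n}z \to z \to x
$$
with the identity span of $x$. A morphism $(c,z) \to (c',z')$ over
$(g,\alpha)$ identifies $z$ with $c'_{g(n)} \times_{c'_{n'}}z'$, hence
$c_j \times_{c_n}z$ with $c'_{g(j)} \times_{c'_{n'}}z'$. These
identifications, with $g$ extended by $n+1 \mapsto n'+1$, define $J$ on
morphisms. The initial segment with its projection to $c$, and the last
term, give natural transformations
$$
\id \xrightarrow{\ a\ } J \xleftarrow{\ b\ } \mathrm{const}_o,
$$
and $b$ is special. So $I$ is weakly contractible, and $b$ identifies
$\colim_IEJ$ with $E(x)$.

Under this identification, the canonical map
$\colim_IEJ \to \colim_IE$ is $u$. Let $v:\colim_IE \to E(x)$ be the map
induced by $a$. Then $u \circ v \cong \id$, because $a$ is a natural
transformation from $\id$ to $J$. Also
$v \circ u \cong E(b_o)^{-1}E(a_o) \cong \id$, because $a_o$ and $b_o$
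are both sections of the special morphism $(x=x) \to x$. So $u$ is
invertible.
\end{proof}

In \cite{K2}, derived Mackey functors and profunctors are the special
functors on $S\Gamma_W$ and $S\wGamma_G$ whose restrictions to one-term
chains satisfy the respective additivity conditions. Inflation is the
pullback along fixed points, and geometric fixed points are its left
adjoint on special functors. By Lemmas~\ref{S.le} and~\ref{add.le},
these are the categories and functors of Section~\ref{pre.sec}.

\subsection{The relative version.}

Let $\mathcal{I} \to \Nn(G)$ be the Grothendieck construction of the
diagram $N \mapsto S\Gamma_{G/N}$, with transition functors given by
fixed points. A normal system in the sense of
\cite[Definition 8.1]{K2} is a functor $\mathcal{I} \to \D$ whose
restrictions $E_N$ to the fibers are special and additive, and whose
transition maps $\Phi^{N'/N}E_N \to E_{N'}$ are invertible.

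Functors $\mathcal{I} \to \D$ are the same as sections of the cartesian
fibration over $\Nn(G)$ with fibers $\Fun(S\Gamma_{G/N},\D)$ and with
pullbacks as transition functors, naturally in the diagram
\cite[Section 7]{GHN}. The fiberwise special and additive functors are
the sections of the subfibration with fibers $\DM(G/N,R)$. Pulling back
along the fixed points functor
$S\wGamma_G \times \Nn(G) \to \mathcal{I}$ gives a cartesian functor
from this subfibration to the constant fibration with fiber $\A$. On
fibers it is $\Infl^N$, so it is fully faithful by
Proposition~\ref{main.prop}. It therefore identifies sections with
diagrams $E_\bullet:\Nn(G) \to \A$ such that $E_N \in \A_N$.

Under this identification, inflation from $G/N'$ to $G/N$ is the
inclusion $\A_{N'} \subset \A_N$, and its left adjoint $\Phi^{N'/N}$ is
$L_{N'}$. So the condition on transition maps is that of
Definition~\ref{ns.def}. The functor $\Infl$ of \cite{K2} is the above
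pullback followed by the limit over $\Nn(G)$, so it agrees with ours,
and then so does its left adjoint $\Phi$. All these identifications
preserve the set of values of a functor, hence the bounds on degrees.
Passing to homotopy categories in Theorem~\ref{main.thm} therefore gives
exactly \cite[Proposition 8.2]{K2}.

\end{document}
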